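\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Level Spacing from Convexity\\ in a Non-Monotone Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the level-spacing theorem of Imbrie and Mavi for a non-monotone random block Anderson model, and improve their bound to a power law. The sum of the $k$ largest eigenvalues is a convex function of each random variable. Its second differences are small on average, but they cannot all be small when two levels are close. The theorem then follows from Markov's inequality.
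\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

For the scalar Anderson model, the separation of eigenvalues is usually deduced from Minami's estimate \cite{Minami,KM,CGK}, which relies on each random variable entering through a rank-one perturbation. The estimate has been extended to certain sign-changing potentials \cite{TV} and to block potentials with sufficiently rich randomness \cite{ES}. Neither extension covers the model proposed by Spencer, in which the potential at each position is a block $\big(\begin{smallmatrix} u&1\\ 1&-u\end{smallmatrix}\big)$ containing a single random variable $u$. Here the perturbation has rank two and is indefinite.

Elgart, Shamis, and Sodin \cite{ESS} established localization and a Wegner-type estimate for this model. Imbrie and Mavi \cite{IM}, motivated by the level-spacing hypothesis in many-body localization \cite{Imbrie}, showed that small gaps are improbable. Their proof combines iterated Schur complements, a multiscale percolation analysis of resonant blocks, a construction of all the eigenvalues, and a Remez-type inequality for discriminants. We know of no other proof of their theorem. Dietlein and Elgart \cite{DE} later used local discriminants and a Cartan estimate to obtain level spacing for monotone continuum models.

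The proof given here needs no localization, no Wegner estimate, and no induction on scales. We look at the sum $S_k$ of the $k$ largest eigenvalues. It is convex in each random variable and has bounded slope, so its second difference with step $t$ has mean $O(t^2)$. On the other hand, if the $k^{\text{th}}$ gap is much smaller than $t$, then $S_k$ has nearly a corner, and the second difference is at least of order $t$ times the slope of the $k^{\text{th}}$ eigenvalue. The reason is that some combination of the two nearly degenerate eigenvectors has zero slope, precisely because the perturbation has one eigenvalue of each sign. It remains to check that no eigenvalue is nearly stationary in all the variables at once, and this takes a few lines.

Several ingredients have precedents. The convexity of $S_k$ comes from Ky Fan's principle \cite{Fan}. The closest idea we know of is due to Zhu and Nie \cite{ZN}, who use a second difference of $\sum_k S_k$ to certify eigenvalue gaps in a deterministic one-parameter family of tridiagonal matrices. They find two vectors with different slopes by a spatial cut, which uses the tridiagonal structure; we find them by counting dimensions. It is shown in \cite{DE} that a cluster of eigenvalues can remain tight only if the perturbation is nearly scalar on it. Our averaging step is a version of Wegner's argument \cite{Wegner}. Recovering monotonicity by dilating all the random variables together goes back to Klopp \cite{Klopp}; see \cite{KMM} for a related argument for block operators.

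\subsection{Model}

Let $\Lambda$ be a finite subset of $\mathbb{Z}^d$, for instance a rectangle, and put $n=|\Lambda|$. Write $J$ for its nearest-neighbor adjacency matrix, so that $\|J\|\le 2d$. For $\bu=\{u_x\}_{x\in\Lambda}$, let $U$ be the diagonal matrix with entries $u_x$. The Hamiltonian of \cite{IM} is
\begin{equation}\label{eq:H}
H=\begin{pmatrix} U+\gamma J & I\\ I & -U+\gamma J\end{pmatrix}.
\end{equation}
It is real symmetric, so we let it act on pairs $\varphi=(\varphi_+,\varphi_-)$ of real functions on $\Lambda$. Its eigenvalues, with multiplicity, are $E_1\ge\dots\ge E_{2n}$. The matrix $H$ is affine in $\bu$, and the coefficient $\sigma_x$ of $u_x$ is the diagonal matrix with
\begin{equation}\label{eq:sigma}
\langle\varphi,\sigma_x\varphi\rangle=\varphi_+(x)^2-\varphi_-(x)^2 .
\end{equation}

The $u_x$ are iid, with values in $[-M,M]$ for some $M\ge1$, and with a density bounded by $\rho$. The case worked out in \cite{IM} is the uniform distribution on $[-1,1]$, for which $M=1$ and $\rho=\frac12$. Throughout, we assume that $0<\gamma\le 1/(4d)$, so that $\|\gamma J\|\le\frac12$.

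\subsection{Main Results}

We first prove a power-law bound.

\begin{theorem}\label{thm:power}
There is a constant $C$, depending only on $\rho$ and $M$, such that for all $\Lambda$ and all $\delta>0$,
\begin{equation}\label{eq:power}
\PP\Big(\min_{\alpha\ne\beta}|E_\alpha-E_\beta|<\delta\Big)\le C\,|\Lambda|\,\delta^{1/7}.
\end{equation}
For the uniform distribution on $[-1,1]$, one may take $C=6$.
\end{theorem}

This implies the main result of Imbrie and Mavi \cite[Theorem 1.3]{IM}, which we obtain with an explicit constant.

\begin{theorem}\label{thm:IM}
Let $b=\frac1{24}$. If $\gamma$ is sufficiently small, then for all $\Lambda$ and all $0<\delta\le\gamma^{1/4}/4$,
\begin{equation}\label{eq:IM}
\PP\Big(\min_{\alpha\ne\beta}|E_\alpha-E_\beta|<\delta\Big)\le|\Lambda|\exp\left(-b|\log\gamma|^{3/4}|\log\delta|^{1/4}\right).
\end{equation}
\end{theorem}

At fixed $\gamma$, the bound (\ref{eq:IM}) excludes only gaps that are exponentially small in $(\log|\Lambda|)^4$, whereas (\ref{eq:power}) excludes gaps much smaller than $|\Lambda|^{-7}$. The preliminary theorems of \cite{IM}, on the density of states and on eigenfunction decay, are neither used nor reproved here. As noted there, stronger versions appear in \cite{ESS}.

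\subsection{Fundamental Lemma}

Let $K$ be a real symmetric $N\times N$ matrix, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ and orthonormal eigenvectors $\varphi_1,\dots,\varphi_N$. Put $S_k(K)=\lambda_1+\dots+\lambda_k$. Ky Fan's principle states that
\begin{equation}\label{eq:fan}
S_k(K)=\max\{\tr PK:\ P\text{ an orthogonal projection of rank }k\}.
\end{equation}
(Indeed, $\tr PK=\sum_j\lambda_j\|P\varphi_j\|^2$, and the weights $\|P\varphi_j\|^2$ lie in $[0,1]$ and sum to $k$.)

\begin{lemma}[Fundamental Lemma]\label{lem:fund}
Let $V$ be a real symmetric matrix whose quadratic form vanishes on a subspace of codimension one. Then for $1\le k<N$ and $t>0$,
\begin{equation}\label{eq:fund}
S_k(K+tV)+S_k(K-tV)-2S_k(K)\ \ge\ t\,|\langle\varphi_k,V\varphi_k\rangle|-(\lambda_k-\lambda_{k+1}).
\end{equation}
\end{lemma}

The lemma applies to $V=\sigma_x$, since (\ref{eq:sigma}) vanishes whenever $\varphi_+(x)=\varphi_-(x)$. Note that it assumes nothing about the other gaps of $K$, so clusters of any size are covered.

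\medskip
\textit{Proof.} Both sides are even in $V$, so we may assume that $\langle\varphi_k,V\varphi_k\rangle\ge0$. The plane spanned by $\varphi_k$ and $\varphi_{k+1}$ meets every subspace of codimension one nontrivially. Hence it contains a unit vector $\xi$ with $\langle\xi,V\xi\rangle=0$, and of course $\langle\xi,K\xi\rangle\ge\lambda_{k+1}$. Let $P$ and $Q$ be the orthogonal projections onto the spans of $\varphi_1,\dots,\varphi_{k-1},\varphi_k$ and of $\varphi_1,\dots,\varphi_{k-1},\xi$, respectively. Then $\tr PK=S_k(K)$ and $P-Q=\varphi_k\varphi_k^T-\xi\xi^T$. By (\ref{eq:fan}),
\begin{align*}
S_k(K+tV)+S_k(K-tV)&\ge\tr P(K+tV)+\tr Q(K-tV)\\
&=2S_k(K)-\tr(P-Q)K+t\tr(P-Q)V\\
&\ge 2S_k(K)-(\lambda_k-\lambda_{k+1})+t\langle\varphi_k,V\varphi_k\rangle,
\end{align*}
as claimed.\qed

\section{Dependence on the Random Variables}
\subsection{Eigenvalue Slopes}

To use Lemma \ref{lem:fund}, we need a lower bound on the slopes $\langle\varphi,\sigma_x\varphi\rangle$. They may have either sign, but the combination $\sum_x u_x\langle\varphi,\sigma_x\varphi\rangle$ turns out to have the sign of the eigenvalue.

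\begin{proposition}\label{prop:slope}
Let $\tau>0$, and suppose that $\tau\le|u_x|\le M$ for all $x$. Then every normalized eigenvector $\varphi$ of $H$ satisfies
\begin{equation}\label{eq:slope}
\sum_{x\in\Lambda}|\langle\varphi,\sigma_x\varphi\rangle|\ge\frac{\tau^2}{17M^3}.
\end{equation}
\end{proposition}

\textit{Proof.} Let $E$ be the eigenvalue, and choose $s=\pm1$ so that $E=s|E|$. Put
\[
f=(\varphi_++s\varphi_-)/\sqrt2,\qquad g=(\varphi_+-s\varphi_-)/\sqrt2 .
\]
Then $\|f\|^2+\|g\|^2=1$ and $\langle\varphi,\sigma_x\varphi\rangle=2f(x)g(x)$. Subtracting $s$ times the second row of $H\varphi=E\varphi$ from the first, we find that $Uf+\gamma Jg-sg=Eg$. That is,
\[
Uf=sBg,\qquad\text{where } B=|E|+1-s\gamma J .
\]
Since $\|\gamma J\|\le\frac12$ and $|E|\le\|H\|\le M+\frac32$, we have $\frac12\le B\le M+3\le 4M$. The lower bound on $B$ gives
\[
M\sum_x|\langle\varphi,\sigma_x\varphi\rangle|\ge 2|\langle Uf,g\rangle|=2\langle Bg,g\rangle\ge\|g\|^2 .
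\]
The upper bound gives $\tau\|f\|\le\|Uf\|\le4M\|g\|$, and so
\[
\tau^2=\tau^2\|f\|^2+\tau^2\|g\|^2\le17M^2\|g\|^2 .
\]
The last two displays imply (\ref{eq:slope}).\qed

\subsection{Probability Estimate}

For $t>0$, $1\le k<2n$, and $x\in\Lambda$, define the second difference
\begin{equation}\label{eq:D}
D_{k,x}=S_k(H+t\sigma_x)+S_k(H-t\sigma_x)-2S_k(H).
\end{equation}
Let $\omega(t)=\sup_a\PP(a\le u_x<a+t)$, which is at most $\rho t$.

\begin{proposition}\label{prop:mean}
We have $D_{k,x}\ge0$ and $\EE\,D_{k,x}\le4t\,\omega(t)\le4\rho t^2$.
\end{proposition}

\textit{Proof.} Fix all the variables except $u_x$, and let $F(v)$ be the value of $S_k(H)$ at $u_x=v\in\mathbb{R}$. By (\ref{eq:fan}), $F$ is a maximum of affine functions with slopes $\tr P\sigma_x$. Each slope is a difference of two diagonal entries of a projection, so it lies in $[-1,1]$. Thus $F$ is convex and $1$-Lipschitz, and the function $q(v)=F(v)-F(v-t)$ is nondecreasing, with $|q|\le t$. In particular, $D_{k,x}=q(u_x+t)-q(u_x)\ge0$.

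If $jt\le u_x<(j+1)t$, then $D_{k,x}\le q((j+2)t)-q(jt)$. Hence the average of $D_{k,x}$ over $u_x$ is at most
\[
\omega(t)\sum_{j\in\mathbb{Z}}\big[q((j+2)t)-q(jt)\big]=2\omega(t)\big[q(\infty)-q(-\infty)\big]\le4t\,\omega(t).
\]
Averaging over the remaining variables completes the proof.\qed

\section{Proofs of Main Results}

Let $p(\delta)$ denote the probability that $E_k-E_{k+1}<\delta$ for some $k$. This is the left-hand side of (\ref{eq:power}) and of (\ref{eq:IM}).

\subsection{Power-Law Bound}

\textit{Proof of Theorem \ref{thm:power}.} Let $\tau>0$, and put
\[
t=\frac{34M^3n\delta}{\tau^2},\qquad X=\sum_{k=1}^{2n-1}\sum_{x\in\Lambda}D_{k,x}.
\]
By Proposition \ref{prop:mean}, every term of $X$ is nonnegative, and $\EE\,X\le8\rho n^2t^2$.

Suppose that $|u_x|\ge\tau$ for all $x$, and that $E_k-E_{k+1}<\delta$ for some $k$. Keep only the terms of $X$ with this $k$. Apply Lemma \ref{lem:fund} to each of them, with $K=H$, $V=\sigma_x$, and one fixed eigenbasis of $H$. Then Proposition \ref{prop:slope} yields
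\begin{equation}\label{eq:X}
X\ge t\sum_x|\langle\varphi_k,\sigma_x\varphi_k\rangle|-n\delta\ge\frac{t\tau^2}{17M^3}-n\delta=n\delta .
\end{equation}
Therefore, by a union bound and Markov's inequality,
\[
p(\delta)\le\PP\big(\min_x|u_x|<\tau\big)+\PP(X\ge n\delta)\le2\rho n\tau+8\cdot34^2\,\frac{\rho M^6n^3\delta}{\tau^4}.
\]
Take $\tau=6(M^6n^2\delta)^{1/5}$. As $12+8\cdot34^2/6^4<20$, we obtain
\begin{equation}\label{eq:fifth}
p(\delta)\le20\rho\,(M^6n^7\delta)^{1/5}.
\end{equation}
Since $p(\delta)\le1$, we have $p(\delta)\le p(\delta)^{5/7}$. Thus (\ref{eq:power}) holds with $C=(20\rho M^{6/5})^{5/7}$. In the uniform case, this is $10^{5/7}<6$.\qed

\subsection{The Imbrie--Mavi Bound}

\textit{Proof of Theorem \ref{thm:IM}.} Take $\gamma$ so small that $\gamma^{1/4}\le C^{-56}$. For $\delta\le\gamma^{1/4}$ we then have $C\le\delta^{-1/56}$, and (\ref{eq:power}) gives
\[
p(\delta)\le|\Lambda|\,\delta^{1/8}=|\Lambda|\exp\left(-\tfrac18|\log\delta|\right).
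\]
Moreover, $|\log\gamma|\le4|\log\delta|$, and so $|\log\gamma|^{3/4}|\log\delta|^{1/4}\le3|\log\delta|$. This proves (\ref{eq:IM}) with $b=\frac1{24}$.\qed

\medskip
\textit{Remark 1.} The lattice played no role. Theorem \ref{thm:power} holds with any real symmetric matrix of norm at most $\frac12$ in place of $\gamma J$. We have not tried to optimize the exponents in (\ref{eq:fifth}).

\medskip
\textit{Remark 2.} The same argument applies to the scalar Anderson model $K+U$, where $K$ is any fixed real symmetric $n\times n$ matrix and the $u_x$ are iid with an arbitrary distribution. Replace $\sigma_x$ with the projection onto the site $x$, whose quadratic form vanishes when $\varphi(x)=0$. The slopes $\varphi(x)^2$ now sum to $1$, so Proposition \ref{prop:slope} is not needed, and $X\ge n\delta$ holds in (\ref{eq:X}) with $t=2n\delta$. Since $\EE\,X\le4n^2t\,\omega(t)$, we obtain
\[
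p(\delta)\le8n^2\,\omega(2n\delta).
\]
For a bounded density, this is weaker by a factor of $n$ than the bound that follows from Minami's estimate. However, it gives a power of $\delta$ for every H\"older continuous distribution, while the route through Minami's estimate requires a H\"older exponent greater than $\frac12$ \cite{KM,CGK}.

\end{document}
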